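\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}

\DeclareMathOperator{\swap}{swap}
\DeclareMathOperator{\gap}{gap}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\by}[1]{&&\mbox{by #1}}

\title{Swap Regret and Alternating Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  When two players update in turn, the quality of their play is
  governed by regret minus an improvement term. For external regret,
  recent work holds this difference to a constant against any
  opponent. We settle the corresponding question for swap regret,
  where the best bound we know of is of order $\sqrt{T}$. With any
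  fixed number $k\ge3$ of actions, the optimal alternating swap regret
  after $T$ rounds is $\Theta(\sqrt{\log T/\log\log T})$.
\end{abstract}

\section{Introduction}

Alternating updates, where two players revise their strategies one at
a time, are a standard part of game solvers such as
CFR$^+$~\citep{Tammelin14}. \citet{Burch19} showed how to account for
them. Solution error is bounded by the players' regrets minus an
improvement term, which records how much better each new strategy does
than its predecessor on the values that prompted the update. They
proved that this term is non-negative for CFR and CFR$^+$.

Later work asked how much of the regret can be cancelled by
improvement. The net quantity is now called alternating regret. It was
bounded by roughly $T^{1/3}$, first in zero-sum
self-play~\citep{Wibisono22} and then against an arbitrary
opponent~\citep{Cevher23,Hait25}. \citet{Zhang26} and \citet{Tao26}
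recently reduced it to $\mathcal{O}(\log k)$ for $k$ actions, with no
dependence on $T$.

These bounds compare a player to a fixed action, so in general-sum
games they only lead to coarse correlated equilibria. Correlated
equilibria~\citep{Foster97,Hart00} and protection from a manipulative
opponent~\citep{Deng19} call for the stronger notion of swap regret.
To our knowledge, the best bound on alternating swap regret against an
arbitrary opponent is the $\mathcal{O}(\sqrt{Tk\log k})$ inherited
from \citet{Blum07}, which gets nothing from alternation. Much smaller
swap regret is possible in self-play~\citep{Chen20,Anagnostides22},
but only if every player runs the prescribed algorithm.

We design a variant of regret-matching that keeps the alternating
regret small on every pair of actions. Its alternating swap
regret is $\mathcal{O}(k^3\sqrt{\log T/\log\log T})$ against any
opponent, at all times $T$. We then show that for $k\ge3$ and large
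$T$, every algorithm can be forced to
$\Omega(\sqrt{k\log T/\log\log T})$. The dependence on $T$ is
therefore tight, and the constant bound for external regret does not
extend to swap regret.

The algorithm draws on several earlier ideas. Playing a stationary
distribution derived from pairwise regrets is due to
\citet{Foster97} and \citet{Hart00}, and was extended to general
potentials by \citet{CesaBianchi03}. \citet{Chen20} controlled that
distribution with the Markov chain tree theorem, and
\citet{Anagnostides22} stabilised it with a logarithmic barrier. Adding
such a barrier to another regulariser appears in \citet{Bubeck18}.
Correcting the policy with the most recent value vector is in the
spirit of the external regret algorithms cited above. The new parts
are the potential that makes the correction work for pairwise regrets,
and the lower bound.

\section{Definitions}

We define the regret quantities first, then the games in which they
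are used, and finally the algorithm.

\subsection{Regret and Improvement}

Let $A$ be a set of $k\ge2$ actions. In each round $t=0,1,\dots$, an
algorithm picks a policy $\sigma^t$, which is a probability
distribution on $A$, and then sees a value vector $v^t\in[0,1]^A$. The
values may depend on $\sigma^0,\dots,\sigma^t$.

Let $E$ be the set of ordered pairs $ab$ of distinct actions. For
$x\in\mathbb{R}^A$, let $\nabla x_{ab}\defeq x_b-x_a$. The regret and
the improvement for replacing $a$ with $b$ are
\begin{align*}
  r^T_{ab} &\defeq \sum_{t=0}^{T-1}\sigma^t_a\nabla v^t_{ab}, &
  g^T_{ab} &\defeq \sum_{t=0}^{T-1}(\sigma^t_a-\sigma^{t+1}_a)\nabla v^t_{ab}.
\end{align*}
For every $b$ we have
$\sum_{a\ne b}g^T_{ab}=\sum_{t<T}(\sigma^{t+1}-\sigma^t)\cdot v^t$,
which is the improvement studied by \citet{Burch19}. With alternating
updates, both $\sigma^t$ and $\sigma^{t+1}$ are played against $v^t$,
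so the alternating regret for the pair $ab$ is
\begin{align}
  R^T_{ab} \defeq \sum_{t=0}^{T-1}(\sigma^t_a+\sigma^{t+1}_a)\nabla v^t_{ab}
  = 2r^T_{ab}-g^T_{ab}. \label{eq:alt}
\end{align}
For any $s\in\mathbb{R}^E$, we set $s_{aa}\defeq0$ and
\[
  \swap(s)\defeq\sum_{a\in A}\max_{b\in A}s_{ab}.
\]
The \emph{alternating swap regret} is $\swap(R^T)$. The alternating
external regret is the smaller quantity $\max_b\sum_aR^T_{ab}$.

As in \citet{Cevher23}, it helps to group the terms by policy. Let
$v^{-1}\defeq0$, and define stored values by $s^0\defeq0$ and
\begin{align}
  s^{t+1}_{ab} \defeq s^t_{ab}+\sigma^t_a\nabla(v^{t-1}+v^t)_{ab}. \label{eq:stored}
\end{align}
They differ from the alternating regrets by a single term:
\begin{align}
  R^T_{ab} = s^T_{ab}+\sigma^T_a\nabla v^{T-1}_{ab}. \label{eq:close}
\end{align}

\subsection{Games and Correlated Equilibria}

We consider finite two player games with utilities $u_1,u_2$ in
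$[0,1]$, which need not be zero-sum. Player 1 updates first, so the
players see the values
\[
  v_1^t\defeq u_1(\cdot,\sigma_2^t),\qquad
  v_2^t\defeq u_2(\sigma_1^{t+1},\cdot).
\]
The average of the first $2T$ profiles is the joint distribution
\begin{align}
  \pi^T\defeq\frac1{2T}\sum_{t=0}^{T-1}(\sigma_1^t+\sigma_1^{t+1})\otimes\sigma_2^t. \label{eq:avg}
\end{align}
For a joint distribution $\pi$, let
$\gap_1(\pi)\defeq\sum_a\max_b\sum_c\pi(a,c)(u_1(b,c)-u_1(a,c))$, and
define $\gap_2(\pi)$ symmetrically. If both gaps are at most
$\epsilon$, then $\pi$ is an $\epsilon$-correlated equilibrium.

\subsection{Corrected Regret-Matching}

Call $J\in\mathbb{R}^E$ \emph{balanced} if
$\sum_{b\ne a}J_{ab}=\sum_{b\ne a}J_{ba}$ for every $a$. A balanced
vector satisfies
\begin{align}
  \sum_{e\in E}J_e\nabla x_e=0\qquad\mbox{for all }x\in\mathbb{R}^A. \label{eq:balanced}
\end{align}
Given positive rates $Q\in\mathbb{R}^E$, exactly one
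$\mu\in\mathbb{R}^A$ has $\sum_a\mu_a=1$ and makes $(\mu_aQ_{ab})$
balanced. It is the stationary distribution of $Q$.

Regret-matching would use the positive parts of the stored values as
rates. We use a smooth substitute. Let $q:\mathbb{R}\to(0,\infty)$ be
the inverse of the increasing bijection
$x\mapsto\int_1^xd\xi/\ln(1+\xi^2)$, and let $f$ be its integral:
\begin{align}
  q(0)=1,\qquad q'=\ln(1+q^2),\qquad f(y)\defeq\int_0^yq(x)\,dx. \label{eq:q}
\end{align}
The function $f$ is increasing and convex. Fix the constants
\begin{align}
  \eta\defeq\frac1{100k^{3/2}},\qquad\alpha\defeq5\eta. \label{eq:constants}
\end{align}
For $s\in\mathbb{R}^E$, let $Q_e(s)\defeq q(\eta s_e)$, let $\mu(s)$
be the stationary distribution of $Q(s)$, and let
\[
  m_{ab}(s)\defeq\mu_a(s)Q_{ab}(s),\qquad
  \ell_e(s)\defeq\ln(1+m_e(s)).
\]
The potential of stored values $s$ and a vector $v\in\mathbb{R}^A$ is
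\begin{align}
  \Psi(s,v)\defeq\frac1\eta\sum_{e\in E}f(\eta s_e)
  -\alpha\sum_{e\in E}\ell_e(s)(\nabla v_e)^2. \label{eq:potential}
\end{align}
Let $\sigma(s,v)$ be the solution $\sigma\in\mathbb{R}^A$ of the linear
system
\begin{align}
  \sum_a\sigma_a=1,\qquad
  J_{ab}\defeq\sigma_a\frac{\partial\Psi}{\partial s_{ab}}(s,v)
  +2\alpha\ell_{ab}(s)\nabla v_{ab}\quad\mbox{is balanced}. \label{eq:policy}
\end{align}
Lemma~\ref{lem:policy} will show that this solution exists, is unique,
and is a policy. \emph{Corrected regret-matching} plays
\[
  \sigma^t\defeq\sigma(s^t,v^{t-1}).
\]
The last term of $J$ sends extra flow towards actions that did well on
the most recent values, in order to generate improvement.

The algorithm does not need to know $T$. A round takes
$\mathcal{O}(k^2)$ evaluations of $q$ and $\ln$, and $\mathcal{O}(k^3)$
arithmetic operations if the gradient of $\Psi$ is computed by
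reverse-mode differentiation.

\section{Theoretical Results}

Neither non-negative improvement nor small alternating external regret
controls swap regret. A standard type of example shows that they do
not do so together.

\begin{observation}
  \label{obs:external}
  Let $A=\{1,2,3\}$. For $t<T$, play action 1 and let
  $v^t=(\frac12,1,\frac12)$. For $t\ge T$, play action 3 and let
  $v^t=(0,0,\frac12)$. Then
  $\sigma^{t+1}\cdot v^t=\sigma^t\cdot v^t=\frac12$ in every round, and
  the alternating external regret at time $2T$ is $0$. However,
  $R^{2T}_{12}=T-\frac12$.
\end{observation}

What is needed is for improvement to offset regret on each pair of
actions separately. The following is the correlated equilibrium
counterpart of Theorem 1 of \citet{Burch19}.

\begin{theorem}
  \label{thm:folk}
  Let $r^T_p$ and $g^T_p$ be the regrets and improvements of Player
  $p$ under alternating updates. Then
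  \[
    \gap_1(\pi^T)=\frac{\swap(2r_1^T-g_1^T)}{2T},\qquad
    \gap_2(\pi^T)\le\frac{\swap(2r_2^T-g_2^T)+2}{2T}.
  \]
\end{theorem}
\begin{proof}
  By Equations~\ref{eq:alt} and~\ref{eq:avg}, Player 1 gains
  $R^T_{1,ab}/2T$ under $\pi^T$ from replacing $a$ with $b$. This gives
  the equality. The policy $\sigma_2^t$ is played against $\sigma_1^t$
  and $\sigma_1^{t+1}$. With $x\defeq u_2(\sigma_1^0,\cdot)$, the gain
  for Player 2, multiplied by $2T$, is therefore
  \begin{align*}
    &s^T_{2,ab}+\sigma^0_{2,a}\nabla x_{ab} \by{Eqs.~\ref{eq:stored},~\ref{eq:avg}}\\
    &\le R^T_{2,ab}+\sigma^T_{2,a}+\sigma^0_{2,a} \by{Eq.~\ref{eq:close}}
  \end{align*}
  Maximising over $b$ and summing over $a$ gives the inequality.
\end{proof}

It remains to find how small $\swap(2r^T-g^T)=\swap(R^T)$ can be kept.
We collect some properties of the rates and their stationary
distribution, use them to analyse corrected regret-matching, and then
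prove a matching lower bound.

\subsection{Rate and Stationary Distribution Properties}

The function $q$ was chosen so that small rates change very slowly,
and so that $f$ is only logarithmically negative.

\begin{lemma}
  \label{lem:q}
  At every point of $\mathbb{R}$,
  \begin{align}
    &0<(\ln q)'\le\min(1,q), \label{eq:q1}\\
    &((\ln q)')^2\le q',\qquad|(\ln q)''|\le q',\qquad q'\le2\ln(1+q). \label{eq:q2}
  \end{align}
  For all $y\ge0$,
  \begin{align}
    f(-y)\ge-2\ln(1+y/2),\qquad f(y)\ge y^2\ln(2+y)/6. \label{eq:f}
  \end{align}
\end{lemma}
\begin{proof}
  By Equation~\ref{eq:q} and elementary bounds on the logarithm,
  \[
    \frac{q^2}{1+q^2}\le q'\le\min\bigl(q,\;q^2,\;2\ln(1+q)\bigr).
  \]
  Since $(\ln q)'=q'/q$, this gives Equation~\ref{eq:q1} and the first
  and third parts of Equation~\ref{eq:q2}. For the second part,
  \[
    (\ln q)''=q'\Bigl(\frac2{1+q^2}-\frac{q'}{q^2}\Bigr),
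  \]
  and the bracket lies in $[-1,1]$ because $1/(1+q^2)\le q'/q^2\le1$.

  Equation~\ref{eq:f} is trivial for $y=0$, so let $y>0$ and
  $0\le x\le y$.
  \begin{enumerate}
  \item On the negative axis $q\le1$, so $q'\ge q^2/2$ and
    $(1/q)'\le-1/2$. Hence $q(-x)\le1/(1+x/2)$. Integrating over $x$
    gives the bound on $f(-y)$.
  \item On the positive axis $q\ge1$, so $q'\ge1/2$ and
    $q(x)\ge1+x/2$. Hence $q'(x)\ge\ln(2+x)\ge(x/y)\ln(2+y)$, using
    concavity. It follows that
    $f(y)=y+\int_0^y(y-x)q'(x)\,dx\ge y^2\ln(2+y)/6$.\qedhere
  \end{enumerate}
\end{proof}

We use the Markov chain tree theorem~\citep[see][]{Anantharam89} in
the following form. Let $\mathcal{T}_a$ be the family of subsets of
$E$ that form a spanning tree directed towards $a$. Then the
stationary probability $\mu_a$ of positive rates $Q$ is proportional
to $\sum_{S\in\mathcal{T}_a}\prod_{e\in S}Q_e$.

\begin{lemma}
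  \label{lem:tree}
  For $\theta\in\mathbb{R}^E$, let $\mu$ be the stationary
  distribution of the rates $Q_e=\exp(\theta_e)$, and let
  $\lambda_{ab}\defeq\ln(\mu_aQ_{ab})$.
  \begin{enumerate}
  \item[(a)] If each $\theta_{ab}$ changes by at most $\gamma_a$, then
    each $\ln\mu_c$ changes by at most $2\sum_a\gamma_a$.
  \item[(b)] $|\partial\lambda_e/\partial\theta_{e'}|\le1$ for all
    $e,e'\in E$.
  \item[(c)] Along any twice differentiable path $\theta(\tau)$,
    \[
      |\lambda_e'|\le2\sqrt{k}\,\|\theta'\|_2,\qquad
      |\lambda_e''|\le k\|\theta'\|_2^2+\|\theta''\|_1.
    \]
  \end{enumerate}
\end{lemma}
\begin{proof}
  Write $\theta[S]\defeq\sum_{e\in S}\theta_e$. For a family
  $\mathcal{F}$ of subsets of $E$, let
  $H_{\mathcal{F}}\defeq\ln\sum_{S\in\mathcal{F}}\exp(\theta[S])$. Let
  $\mathcal{T}\defeq\bigcup_a\mathcal{T}_a$ and
  $\mathcal{U}_{ab}\defeq\{S\cup\{ab\}\mid S\in\mathcal{T}_a\}$. No
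  tree in $\mathcal{T}_a$ has a pair leaving $a$, so the tree theorem
  gives
  \[
    \ln\mu_a=H_{\mathcal{T}_a}-H_{\mathcal{T}},\qquad
    \lambda_e=H_{\mathcal{U}_e}-H_{\mathcal{T}}.
  \]
  Every set in these families has at most one pair leaving each
  action. In part (a), each $\theta[S]$, and so each $H_\mathcal{F}$,
  therefore changes by at most $\sum_a\gamma_a$.

  Now draw $S\in\mathcal{F}$ with probability proportional to
  $\exp(\theta[S])$. Then
  $\partial H_{\mathcal{F}}/\partial\theta_e=\Pr(e\in S)\in[0,1]$,
  which gives part (b). Along a path,
  \[
    H_{\mathcal{F}}'=\mathbb{E}\,\theta'[S],\qquad
    H_{\mathcal{F}}''=\operatorname{Var}\theta'[S]+\sum_e\Pr(e\in S)\,\theta''_e.
  \]
  As $|S|\le k$, we have $|\theta'[S]|\le\sqrt{k}\|\theta'\|_2$, and the
  variance lies in $[0,k\|\theta'\|_2^2]$. Subtracting the expressions
  for $\mathcal{U}_e$ and $\mathcal{T}$ gives part (c).
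\end{proof}

\subsection{Corrected Regret-Matching Properties}

From here on, we apply Lemma~\ref{lem:tree} with
$\theta_e=\ln q(\eta s_e)$, so that $\ell_e=\ln(1+\exp\lambda_e)$. Let
\begin{align}
  p_e\defeq\frac{d\ell_e}{d\lambda_e}=\frac{m_e}{1+m_e},
  \qquad\mbox{which satisfies}\qquad p_e^2\le p_e\le\ell_e\le m_e. \label{eq:p}
\end{align}
We first check that the correction leaves the policy close to the
stationary distribution.

\begin{lemma}
  \label{lem:policy}
  For all $s\in\mathbb{R}^E$ and $v\in[0,1]^A$,
  Equation~\ref{eq:policy} has exactly one solution $\sigma$, and
  $\mu_a(s)/2\le\sigma_a\le2\mu_a(s)$ for all $a$.
\end{lemma}
\begin{proof}
  Let $P_e\defeq\partial\Psi/\partial s_e$ at $(s,v)$. Then
  \begin{align*}
    |P_e-Q_e|
    &=\alpha\eta\,(\ln q)'(\eta s_e)\,
      \Bigl|\sum_{e'}p_{e'}\frac{\partial\lambda_{e'}}{\partial\theta_e}(\nabla v_{e'})^2\Bigr|
      \by{Eq.~\ref{eq:potential}}\\
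    &\le\alpha\eta k^2Q_e \by{Eq.~\ref{eq:q1}, Lemma~\ref{lem:tree}(b)}\\
    &=Q_e/(2000k) \by{Eq.~\ref{eq:constants}}
  \end{align*}
  In particular, $P$ is positive. Adding the difference of two
  solutions to the stationary distribution of $P$ gives another
  stationary vector of $P$ with sum 1. So there is at most one
  solution.

  Let $K$ be the compact convex set of policies $\sigma$ with
  $\mu/2\le\sigma\le2\mu$. For $\sigma\in K$, define
  \[
    \tilde Q_{ab}(\sigma)\defeq P_{ab}+2\alpha\ell_{ab}\nabla v_{ab}/\sigma_a.
  \]
  By Equation~\ref{eq:p}, $\ell_{ab}\le\mu_aQ_{ab}\le2\sigma_aQ_{ab}$,
  so
  \[
    \Bigl|\frac{\tilde Q_e(\sigma)}{Q_e}-1\Bigr|\le\frac1{2000k}+4\alpha\le\frac1{4k}.
  \]
  Thus $\tilde Q(\sigma)$ is positive and
  $|\ln\tilde Q_e(\sigma)-\ln Q_e|\le1/(3k)$. By
  Lemma~\ref{lem:tree}(a), its stationary distribution is within a
  factor $\exp(2/3)<2$ of $\mu$, and so lies in $K$. That distribution
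  is a continuous function of $\sigma$, which has a fixed point in $K$
  by Brouwer's theorem. At the fixed point,
  $J_{ab}=\sigma_a\tilde Q_{ab}(\sigma)$ is balanced.
\end{proof}

The next lemma is the main step. In the usual analysis of
regret-matching, the first-order change in the potential vanishes, and
the second-order changes add up to give $\sqrt{T}$ regret. Here the
second-order change is never positive.

\begin{lemma}
  \label{lem:step}
  Let $s\in\mathbb{R}^E$, $v,\hat v\in[0,1]^A$, $\sigma=\sigma(s,v)$,
  and $\hat s_{ab}=s_{ab}+\sigma_a\nabla(v+\hat v)_{ab}$. Then
  $\Psi(\hat s,\hat v)\le\Psi(s,v)$.
\end{lemma}
\begin{proof}
  Let $w\defeq v+\hat v$. For $\tau\in[0,1]$, define
  \[
    s_{ab}(\tau)\defeq s_{ab}+\tau\sigma_a\nabla w_{ab},\qquad
    z_e(\tau)\defeq\nabla(v-\tau w)_e,\qquad
    G(\tau)\defeq\Psi(s(\tau),v-\tau w).
  \]
  We have $|\nabla w_e|\le2$, and $|z_e|\le1$ because
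  $v-\tau w=(1-\tau)v-\tau\hat v$. Also $G(0)=\Psi(s,v)$, and
  $G(1)=\Psi(\hat s,-\hat v)=\Psi(\hat s,\hat v)$. The policy was
  chosen so that
  \begin{align*}
    G'(0)&=\sum_eJ_e\nabla w_e=0 \by{Eqs.~\ref{eq:balanced},~\ref{eq:potential},~\ref{eq:policy}}
  \end{align*}
  It is therefore enough to show that $G''\le0$ on $[0,1]$.

  Fix $\tau$, and evaluate $Q$, $\mu$, $\ell$, $p$, $\theta$ and
  $\lambda$ at $s(\tau)$. Primes on these quantities are derivatives in
  $\tau$. Let
  \[
    X\defeq\sum_{ab\in E}q'(\eta s_{ab}(\tau))\,\sigma_a^2(\nabla w_{ab})^2,\qquad
    Y\defeq\sum_{e\in E}\ell_e(\nabla w_e)^2.
  \]
  We begin by comparing $X$ and $Y$. By Equation~\ref{eq:q1},
  $\theta_{ab}$ changes by at most $2\eta\sigma_a$ between $0$ and
  $\tau$. Lemmas~\ref{lem:policy} and~\ref{lem:tree}(a) then give
  $\sigma_a\le2\exp(4\eta)\mu_a\le3\mu_a$. So
  \begin{align*}
    q'(\eta s_{ab}(\tau))\,\sigma_a^2
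    &\le2\sigma_a\ln(1+Q_{ab}) \by{Eq.~\ref{eq:q2}, $\sigma_a\le1$}\\
    &\le6\mu_a\ln(1+Q_{ab})\\
    &\le6\ell_{ab} \by{concavity, $\mu_a\le1$}
  \end{align*}
  and therefore
  \begin{align}
    X\le6Y. \label{eq:XY}
  \end{align}

  Next, Equation~\ref{eq:q2} gives $\|\theta'\|_2^2\le\eta^2X$ and
  $\|\theta''\|_1\le\eta^2X$. By Lemma~\ref{lem:tree}(c),
  \begin{align*}
    |\ell_e'|&=p_e|\lambda_e'|\le2\eta p_e\sqrt{kX},\\
    -\ell_e''&=-p_e(1-p_e)(\lambda_e')^2-p_e\lambda_e''\le(k+1)\eta^2X.
  \end{align*}
  There are $k(k-1)$ pairs, and $\sum_ep_e|\nabla w_e|\le k\sqrt{Y}$ by
  the Cauchy--Schwarz inequality and Equation~\ref{eq:p}. Hence
  \begin{align}
    -\sum_e\ell_e''z_e^2\le k^3\eta^2X,\qquad
    \sum_e\ell_e'z_e\nabla w_e\le2k^{3/2}\eta\sqrt{XY}. \label{eq:errors}
  \end{align}
  Finally, since $z_e'=-\nabla w_e$,
  \begin{align*}
    G''(\tau)
    &=\eta X-\alpha\sum_e\ell_e''z_e^2+4\alpha\sum_e\ell_e'z_e\nabla w_e-2\alpha Y
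      \by{Eq.~\ref{eq:potential}}\\
    &\le\eta X+\alpha k^3\eta^2X+8\alpha k^{3/2}\eta\sqrt{XY}-2\alpha Y
      \by{Eq.~\ref{eq:errors}}\\
    &\le\alpha Y\Bigl(\frac65+\frac6{10^4}+\frac{8\sqrt6}{100}-2\Bigr)
      \by{Eqs.~\ref{eq:constants},~\ref{eq:XY}}\\
    &\le0
  \end{align*}
  So $G(1)\le G(0)$, as required.
\end{proof}

Positive regrets can now only grow at the expense of negative ones,
and negative regrets contribute only logarithmically to the potential.

\begin{theorem}
  \label{thm:upper}
  For every sequence of values and every $T\ge16$, corrected
  regret-matching has
  \[
    \swap(R^T)\le700\,k^3\sqrt{\frac{\ln T}{\ln\ln T}}.
  \]
\end{theorem}
\begin{proof}
  We have $\Psi(s^0,v^{-1})=0$, so $\Psi(s^T,v^{T-1})\le0$ by
  Lemma~\ref{lem:step} and induction. Apply the lemma once more, with
  $\hat v=0$. By Equation~\ref{eq:close} this gives $\Psi(R^T,0)\le0$,
  that is,
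  \begin{align}
    \sum_{e\in E}f(\eta R^T_e)\le0. \label{eq:sumf}
  \end{align}
  Let $L\defeq\ln T$. As $R^T_e\ge-2T$, Equation~\ref{eq:f} shows that
  each term is at least $-2\ln(1+\eta T)\ge-2L$. The positive terms in
  Equation~\ref{eq:sumf} thus sum to at most $2k^2L$. With
  $y\defeq\eta\swap(R^T)/k\ge0$,
  \begin{align*}
    y^2\ln(2+y)/6&\le f(y) \by{Eq.~\ref{eq:f}}\\
    &\le\frac1k\sum_af\bigl(\eta\max_bR^T_{ab}\bigr) \by{convexity}\\
    &\le2kL
  \end{align*}
  If $y\ge L^{1/4}$, this gives $y^2\le48kL/\ln L$. Otherwise
  $y^2\le\sqrt{L}\le L/\ln L$. In both cases $y\le7\sqrt{kL/\ln L}$,
  and $\swap(R^T)=100k^{5/2}y$.
\end{proof}

Theorem~\ref{thm:upper} makes no assumption about the opponent, so it
also limits what can be gained by manipulating the algorithm. Let
$u_2^*$ be Player 2's Stackelberg value: the maximum of
$u_2(a,\sigma_2)$ over policies $\sigma_2$ and Player 1 best responses
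$a$ to $\sigma_2$. Part (b) below is a quantitative form, for
alternating play, of the connection found by \citet{Deng19}.

\begin{corollary}
  \label{cor:games}
  Consider a game with at most $k$ actions per player, and let
  $\beta_T$ be the bound in Theorem~\ref{thm:upper}.
  \begin{enumerate}
  \item[(a)] If both players use corrected regret-matching, then
    $\pi^T$ is an $\epsilon$-correlated equilibrium for
    $\epsilon=(\beta_T+2)/(2T)$.
  \item[(b)] If Player 1 uses corrected regret-matching, then whatever
    Player 2 does, Player 2's total utility over the first $2T$
    profiles is at most $2Tu_2^*+C\beta_T$, where $C$ depends only on
    the game.
  \end{enumerate}
\end{corollary}
\begin{proof}
  Part (a) combines Theorems~\ref{thm:folk} and~\ref{thm:upper}. For
  part (b), consider the linear program that maximises Player 2's
  utility over joint distributions $\pi$ satisfying
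  $\sum_c\pi(a,c)(u_1(b,c)-u_1(a,c))\le0$ for all $a,b$. It is
  feasible, and conditioning on $a$ shows that its value is at most
  $u_2^*$. By duality, there are $\kappa_{ab}\ge0$ with
  \[
    u_2(a,c)\le u_2^*+\sum_b\kappa_{ab}(u_1(b,c)-u_1(a,c))\qquad\mbox{for all }a,c.
  \]
  Summing with weights $2T\pi^T(a,c)$ bounds the total utility by
  $2Tu_2^*+\sum_{a,b}\kappa_{ab}R^T_{1,ab}$. We can take
  $C=\max_a\sum_b\kappa_{ab}$.
\end{proof}

\subsection{Properties of Arbitrary Algorithms}

We now show that no algorithm has a better dependence on $T$. An
opponent who surprises the algorithm with a difference between two
actions would normally pay for it in the next round, through the
improvement term. The opponent can postpone that payment by reversing
the difference in every round, so that consecutive values cancel. Given
a third action, the opponent can also draw the algorithm away from the
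first two, and pay when there is almost no probability left on them.

Fix an algorithm, $k\ge3$, and a real number $B\ge4$. Let
$n\defeq\lfloor k/2\rfloor$ and $\delta\defeq1/(144B)$, and let $s^t$
be given by Equation~\ref{eq:stored}. The opponent runs $n$
\emph{stages}. In stage $j$, actions $2j-1$ and $2j$ are the
\emph{targets} and all other actions are \emph{decoys}. When discussing
one stage, we rename the targets 1 and 2, and call one of the decoys 3.
Let
\[
  \rho^t\defeq\sigma^t_1+\sigma^t_2,\qquad
  D^t\defeq s^t_{21}-s^t_{12},\qquad
  V^t\defeq(D^t)^2+10B(s^t_{12}+s^t_{21}).
\]
The targets have values $v^t_1=(1+y^t)/2$ and $v^t_2=(1-y^t)/2$, for
some $y^t\in\{-1,0,1\}$. A stage is a sequence of \emph{cycles}, each
made of two \emph{phases}.
\begin{enumerate}
\item \emph{Attract.} All decoys have value 0. While $\rho^t<1/2$, set
  $y^t=0$. In the first round with $\rho^t\ge1/2$, pick
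  $y^t\in\{-1,1\}$ to maximise $V^{t+1}$, and end the phase.
\item \emph{Repel.} All decoys have value 1. While $\rho^t>\delta$,
  set $y^t=-y^{t-1}$. In the first round with $\rho^t\le\delta$, set
  $y^t=0$, and end the phase.
\end{enumerate}
The stage ends with the first cycle after which
$\max(s_{12},s_{21})>B/2$.

The two targets have equal values in all rounds outside their stage,
and in its last round. So $s_{12}$ and $s_{21}$ are zero when the stage
begins, and never change after it ends. In particular, $\swap(s)>nB/2$
once all $n$ stages have ended. The next two lemmas bound the time this
takes.

\begin{lemma}
  \label{lem:cycles}
  At most $160B^2$ cycles are completed in any stage.
\end{lemma}
\begin{proof}
  Let $h^t\defeq y^{t-1}+y^t$, reading $y^{t-1}$ as $0$ in the first
  round of the stage. By Equation~\ref{eq:stored}, round $t$ adds
  $-\sigma^t_1h^t$ to $s_{12}$ and $\sigma^t_2h^t$ to $s_{21}$. Thus
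  \begin{align}
    V^{t+1}-V^t=\bigl(2D^t\rho^t+10B(\sigma_2^t-\sigma_1^t)\bigr)h^t+(\rho^th^t)^2. \label{eq:V}
  \end{align}
  We have $|h^t|=1$ in the last round of a phase, and $h^t=0$ in every
  other round. Each cycle starts with $\max(s_{12},s_{21})\le B/2$, so
  $\max(s_{12},s_{21})\le B/2+2\le B$ throughout the stage. This gives
  \begin{align}
    s_{12}+s_{21}\le2B-|D|. \label{eq:sumD}
  \end{align}

  We show by induction that $|D|\le4B$ throughout the stage. At its
  start, $D=V=0$. Suppose that $|D|\le4B$ up to time $t$. By
  Equation~\ref{eq:V}, up to and including round $t$, the last round of
  each attract phase raises $V$ by at least $1/4$, and the last round
  of each repel phase lowers it by at most $18B\delta=1/8$. So
  $V^{t+1}\ge N/8\ge0$, where $N$ is the number of cycles completed by
  time $t+1$. Also $|D^{t+1}|\le4B+1\le5B$. At time $t+1$ we then have
  \begin{align*}
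    N/8\le V&\le D^2+10B(2B-|D|) \by{Eq.~\ref{eq:sumD}}\\
    &\le20B^2-5B|D| \by{$|D|\le5B$}
  \end{align*}
  Hence $|D^{t+1}|\le4B$, which completes the induction. The same
  inequality gives $N\le160B^2$.
\end{proof}

\begin{lemma}
  \label{lem:phase}
  If round $t$ belongs to a phase that began in round $t_0$, and
  $\swap(s^t)\le nB$, then $t+2\le435nB^2(t_0+1)$.
\end{lemma}
\begin{proof}
  The case $t=t_0$ is immediate, so let $t>t_0$. In a round $i$ with
  $t_0<i<t$, we have $y^{i-1}+y^i=0$, so $v^{i-1}+v^i$ equals 1 on both
  targets. We define a quantity $W$ according to the type of phase.
  \begin{enumerate}
  \item In an attract phase, $v^{i-1}+v^i$ equals 0 on the decoys. Let
    $W$ be the sum of $s_{c1}$ over decoys $c$. Round $i$ raises $W$ by
    $1-\rho^i>1/2>\delta$.
  \item In a repel phase, $v^{i-1}+v^i$ equals 2 on the decoys. Let
    $W\defeq s_{13}+s_{23}$. Round $i$ raises $W$ by $\rho^i>\delta$.
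  \end{enumerate}
  In both cases $W^t\le\swap(s^t)\le nB$. Since $W^0=0$ and no round
  changes $W$ by more than 2, we also have $W^{t_0+1}\ge-2(t_0+1)$.
  Therefore $(t-t_0-1)\delta\le nB+2(t_0+1)$, and
  \[
    t+2\le(t_0+3)+144nB^2+288B(t_0+1)\le435nB^2(t_0+1).\qedhere
  \]
\end{proof}

For fixed $k$, forcing regret of order $B$ thus takes
$\mathcal{O}(B^2)$ phases, each multiplying the elapsed time by a
polynomial in $B$. Solving $B^2\log B\approx\log T$ gives the rate in
Theorem~\ref{thm:upper}.

\begin{theorem}
  \label{thm:lower}
  Let $k\ge3$ and $T\ge16$. For every algorithm there is a sequence of
  values in $[0,1]^A$ on which
  \[
    \swap(R^T)\ge\frac1{73}\sqrt{\frac{k\ln T}{\ln\ln T}}-k.
  \]
  For a randomised algorithm, the bound holds in expectation on a
  sequence fixed in advance.
\end{theorem}
\begin{proof}
  First consider a deterministic algorithm. Let $L\defeq\ln T$, so
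  that $\ln L\ge1$, and define $B>0$ by
  \begin{align}
    nB^2=\frac{L}{441\ln L}. \label{eq:B}
  \end{align}
  Since $n\ge k/3$, we have
  $nB/2=\frac1{42}\sqrt{nL/\ln L}\ge\frac1{73}\sqrt{kL/\ln L}$. It
  suffices to force $\swap(R^T)\ge nB/2-k$. If $B<4$, the right side is
  negative and there is nothing to prove. Otherwise, run the opponent
  described above.

  Suppose that $\swap(s^t)\le nB/2$ for all $t\le T$. Then the last
  stage has not ended by time $T$, so each of the rounds $0,\dots,T-1$
  belongs to a phase. By Lemma~\ref{lem:cycles}, these rounds meet at
  most $320nB^2+2\le322nB^2$ phases. Applying Lemma~\ref{lem:phase} to
  the last such round in each phase gives
  $T+1\le(435nB^2)^{322nB^2}$. Taking logarithms,
  \begin{align*}
    L&\le322nB^2\ln(435nB^2)\\
    &\le322nB^2\ln L=\tfrac{322}{441}L \by{Eq.~\ref{eq:B}}
  \end{align*}
  which is a contradiction.

  So there is a first $t\le T$ with $\swap(s^t)>nB/2$. From round $t$
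  on, let the opponent use the zero value vector. By
  Equations~\ref{eq:alt} and~\ref{eq:close},
  $R^T_{ab}=R^t_{ab}\ge s^t_{ab}-\sigma^t_a$, and hence
  $\swap(R^T)>nB/2-1$.

  For a randomised algorithm, the expected policies on fixed value
  sequences define a deterministic algorithm, whose alternating regret
  vector is $\mathbb{E}R^T$. We apply the result to that algorithm, and
  use $\mathbb{E}\swap(R^T)\ge\swap(\mathbb{E}R^T)$, which holds by
  convexity.
\end{proof}

The condition $k\ge3$ is necessary. With two actions, $R^T_{12}$ and
$R^T_{21}$ are the alternating external regrets for actions 2 and 1.
The algorithms of \citet{Zhang26} and \citet{Tao26} guarantee
$\max_b\sum_aR^T_{ab}=\mathcal{O}(\log k)$ on every value sequence, so
for $k=2$ their alternating swap regret is bounded.

\section{Conclusions}

With alternating updates, the distance from correlated equilibrium is
governed by regret minus improvement on each pair of actions.
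Theorems~\ref{thm:upper} and~\ref{thm:lower} show that for any fixed
$k\ge3$, the best guarantee against an arbitrary opponent is
$\Theta(\sqrt{\log T/\log\log T})$. Improvement can cancel almost all
of the $\sqrt{T}$ swap regret of simultaneous play. Unlike external
regret, however, what is left must be unbounded.

The two bounds reflect the same mechanism. An opponent gains by moving
the algorithm on and off a pair of actions, and an algorithm can use
its negative regrets to make each such trip take longer than the last.

We have not determined the dependence on the number of actions, which
lies between $\sqrt{k}$ and $k^3$. Our constants are large, and we do
not claim that Corollary~\ref{cor:games}(a) beats methods designed only
for self-play. Extensive form games are covered only through their
normal form, and it remains open whether a version working at
individual information sets has the same rate with constants polynomial
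in the size of the tree.

\end{document}
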